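\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Js}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cs}{$\mathrm{C}^*$-algebra}
\newcommand{\Css}{$\mathrm{C}^*$-subalgebra}
\DeclareMathOperator{\ctr}{ctr}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title{Averages of small projections and $\Js$-absorption of crossed products by amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sato's theorem on $\Js$-absorption of crossed products by countable discrete amenable groups. Invariant central matrix algebras are constructed directly, from the square root of a F\o lner average of a small projection. The proof uses neither Connes' theorem on injective factors nor Ocneanu's theory of amenable group actions, and it needs no assumption on tracial states.
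\end{abstract}

\section{Introduction}

In 1985, A. Ocneanu \cite{Ocn} showed that an action of a countable amenable group on the injective II$_1$-factor fixes a unital matrix algebra of any given size in the central sequence algebra. Starting from this fact, Y. Sato \cite[Theorem 1.1]{Sat} proved that absorption of the Jiang--Su algebra $\Js$ passes from a unital separable simple nuclear \Cs{} to its crossed products by such groups. He assumed that the extreme boundary of the trace space is compact and finite dimensional, and that the action fixes every tracial state.

The purpose of this paper is to give a simpler proof of Sato's theorem. The conditions on traces are never used, so we state it without them.

\begin{theorem}\label{ThmMain}
Suppose that a countable discrete amenable group $G$ acts by $\alpha$ on a unital separable simple nuclear \Cs{} $A$ with $A\otimes\Js\cong A$. Then $\Js$ embeds unitally into the $\alpha$-fixed part of the central sequence algebra of $A$, and
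\[(A\rtimes_\alpha G)\otimes\Js\cong A\rtimes_\alpha G.\]
\end{theorem}

Earlier permanence results assumed a Rohlin property \cite{HW} or strong outerness \cite{MS2}. Since the work of H. Matui and Sato, the proofs have had two halves. One first finds invariant central matrix algebras modulo tracially null sequences, and then absorbs the error by an equivariant form of property (SI). In \cite{Sat} the first half rests on the theorems of Connes \cite{Con} and Ocneanu and on a gluing argument over the extreme boundary. The second half goes through an auxiliary property (TI), which G. Szab\'o \cite{Sza2} later showed how to avoid. The tracial assumptions were weakened in \cite{GHV} and \cite{Wou}.

Theorem \ref{ThmMain} is already known in the generality above. The traceless case is due to Szab\'o \cite{Sza1}, and the stably finite case appears in a recent preprint of OpenAI \cite{OAI}, which E. Gardella \cite{Gar} has extended to amenable actions of arbitrary countable groups. These two papers obtain equivariant property Gamma from Gaussian quadratic forms whose coefficients are polynomials in empirical covariances. To reach matrix algebras they then apply the dynamical local-to-global principle of Szab\'o and L. Wouters \cite{SW}, together with a generalization of Ocneanu's theorem.

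Our contribution is a direct proof of the first half. Let $p$ be a minimal projection of a central copy of $M_r$, let $F$ be a F\o lner set with $|F|$ much smaller than $r$, and put
\[y=\Bigl(\frac{r}{|F|}\sum_{g\in F}\alpha_g(p)\Bigr)^{1/2}.\]
For every trace, $y$ is an almost invariant unit vector of $L^2$ with almost zero mean. We use this element twice. In Section \ref{SecSym}, the sign of a sum of commuting copies of it gives an invariant symmetry. In Section \ref{SecMat}, a Jordan--Wigner sum \cite{JW} of copies of its odd part gives two anticommuting invariant symmetries, that is, an invariant copy of $M_2$. No theorem about actions on von Neumann algebras, no dimension theory, and no dynamical local-to-global principle is needed.

Two of these ideas appear in \cite{OAI}. One is to apply a central limit theorem to commuting invariant subalgebras under extremal traces. The other is to take the square root of a F\o lner average, which there is an average of rank one operators on an auxiliary Euclidean space depending on the trace. Taking the square root inside the algebra is what removes the covariances and the quadratic forms. For the second half we claim no new idea: Section \ref{SecSI} gives a complete proof of the case we need, along the lines of \cite{MS1}, \cite{Sat}, and \cite{Sza2}.

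\bigskip

\noindent We use the following notation. A \emph{trace} is a tracial state, and $T(D)$ is the set of traces of a unital \Cs{} $D$. We put
\[\|x\|_{2,\rho}=\rho(x^*x)^{1/2},\qquad \|x\|_{2,D}=\sup_{\rho\in T(D)}\|x\|_{2,\rho}.\]
Unital $*$-homomorphisms, and in particular inclusions, do not increase the latter seminorm. A \emph{symmetry} is a self-adjoint unitary, and a \emph{Pauli pair} is a pair of anticommuting symmetries. Any $m$ mutually commuting Pauli pairs generate a unital copy of $M_{2^m}$. If $q$ is a minimal projection of a unital copy of $M_n$ and $a$ commutes with this copy, then
\begin{equation}\label{EqSplit}
\rho(qa)=\rho(a)/n\quad\text{for every trace }\rho.
\end{equation}

We fix a free ultrafilter $\omega$ on $\N$, write $A^\omega$ for the norm ultrapower, and set $A_\omega=A^\omega\cap A'$. When $T(A)\neq\emptyset$ we define
\[I_\omega=\{(a_n)_n\in A^\omega\mid \lim_{n\to\omega}\|a_n\|_{2,A}=0\},\qquad \cM=A_\omega/(I_\omega\cap A').\]
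All induced actions are denoted by $\alpha$, and fixed point algebras by a superscript $\alpha$. By a \emph{diagonal argument} we mean Kirchberg's $\eps$-test \cite[Lemma 3.1]{KR}: countably many conditions $\lim_{n\to\omega}\phi^{(j)}_n(x_n)=0$, with $\phi_n^{(j)}\geq0$, have a common solution $(x_n)_n$ provided that any finitely many of them can be met up to any $\eps>0$.

\section{Commuting copies of central sequences}

In Sections 2--4, $A$ is any unital separable $\Js$-absorbing \Cs{} with $T(A)\neq\emptyset$, and $\alpha$ is an action on $A$ of a countable amenable group $G$. We begin with four standard properties of $\cM$; for the third, compare \cite[Section 3]{OAI}.

\begin{proposition}\label{PropBasic}
Let $S$ be a separable subset of $\cM$.
\begin{enumerate}
\item Consider countably many $*$-polynomial equations in finitely many contractions and their $\alpha$-translates. If every finite subsystem can be solved in $\cM$ with arbitrarily small error in $\|\cdot\|_{2,\cM}$, then the whole system has an exact solution in $\cM$.
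\item For a separable unital $\alpha$-invariant \Css{} $D\subset\cM$ and $N\in\N$, there are equivariant unital $*$-homomorphisms $\theta_1,\dots,\theta_N:D\to\cM\cap S'$ with commuting ranges.
\item If $C$ is the \Cs{} generated by these ranges and $\rho$ is an extremal trace of $C$, then $\rho(\theta_1(x_1)\cdots\theta_N(x_N))=\prod_j\rho(\theta_j(x_j))$ for $x_1,\dots,x_N\in D$.
\item For every $r\in\N$, $\cM\cap S'$ contains a unital copy of $M_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every sequence in $T(A)$ defines a trace of $\cM$ by taking limits along $\omega$. Hence $\lim_{n\to\omega}\|x_n\|_{2,A}\leq\|x\|_{2,\cM}$ whenever $(x_n)_n$ represents $x\in\cM$. Lift the approximate solutions to central sequences of contractions. Then apply a diagonal argument to the errors, measured in $\|\cdot\|_{2,A}$, and to the norms of the commutators with a dense sequence of $A$.

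(ii) By adding the earlier ranges to $S$, we may assume $N=1$. Choose a separable unital invariant \Css{} $B\subset A_\omega$ which maps onto $D$. Let $B_0=\{x_1,x_2,\dots\}$ be a dense unital invariant $*$-subalgebra of $B$ over $\mathbb{Q}+i\mathbb{Q}$ such that $B_0\cap I_\omega$ is dense in $B\cap I_\omega$. Represent each $x\in B_0$ by a sequence $(x(m))_m$ bounded by $\|x\|$.

The map $x\mapsto(x(m))_m$ is a unital equivariant $*$-homomorphism into $A_\omega$ which sends $B_0\cap I_\omega$ into $I_\omega$. These properties say that countably many nonnegative functions of $m$ tend to $0$ along $\omega$. Let $(s_{j,n})_n$, $j\in\N$, represent a dense sequence of $S$. For each $n$, choose $m_n$ at which the first $n$ of those functions are less than $1/n$ and such that $\|[x_i(m_n),s_{j,n}]\|<1/n$ for $i,j\leq n$. Then $x\mapsto(x(m_n))_n$ has the same properties and is contractive. It extends to $B$ and induces the required map $D\to\cM\cap S'$.

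(iii) The center of $\pi_\rho(\theta_j(D))''$ is central in the factor $\pi_\rho(C)''$, so $\pi_\rho(\theta_j(D))''$ is a finite factor. For a positive $b$ in the algebra generated by the other ranges, $a\mapsto\rho(ab)$ is a positive tracial functional on this factor. It therefore equals $\rho(b)\rho$, and the formula follows.

(iv) The weak closure of $\Js$ in the representation of its unique trace is a II$_1$-factor, so it contains $M_r$ unitally. By Kaplansky's density theorem, $\Js$ contains contractions which satisfy the matrix unit relations up to any given error in $\|\cdot\|_{2,\Js}$. As $\Js$ maps unitally into $A_\omega$, (i) gives a unital copy of $M_r$ in $\cM$. By (ii) we can move it into $S'$.
\end{proof}

We shall also use two familiar inequalities. Let $h(t)=\max\{-1,\min\{t,1\}\}$. For any trace $\rho$,
\begin{align}
\|a^{1/2}-b^{1/2}\|_{2,\rho}^2&\leq\rho(|a-b|)&&\text{for positive }a,b,\label{EqPS}\\
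\|h(a)-h(b)\|_{2,\rho}&\leq\|a-b\|_{2,\rho}&&\text{for self-adjoint }a,b.\label{EqLip}
\end{align}
The first is the Powers--St\o rmer inequality \cite{PS}. For the second, pass to the weak closure and approximate $a$ and $b$ by elements $\sum_i s_ip_i$ and $\sum_j t_jq_j$ of finite spectrum. The square of the left side is then $\sum_{i,j}|h(s_i)-h(t_j)|^2\rho(p_iq_j)$, and $h$ is $1$-Lipschitz.

\section{A small projection and an invariant symmetry}\label{SecSym}

In this section we make one half of a Pauli pair invariant.

\begin{proposition}\label{PropSym}
There is a Pauli pair $(v,w)$ in $\cM$ with $v\in\cM^\alpha$.
\end{proposition}

The next lemma is the basis of both this section and the following one.

\begin{lemma}\label{LemRoot}
Let $D\subset\cM$ be a unital invariant \Css, $p$ a minimal projection of a unital copy of $M_r$ in $D$, and $F$ a nonempty finite subset of $G$. Set
\[y=\Bigl(\frac{r}{|F|}\sum_{g\in F}\alpha_g(p)\Bigr)^{1/2}.\]
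Then for all $\rho\in T(D)$, $g\in G$, and $a\in D$,
\[\rho(y^2)=1,\qquad \|\alpha_g(y)-y\|_{2,\rho}^2\leq\frac{|gF\triangle F|}{|F|},\qquad |\rho(ya)|^2\leq\frac{|F|}{r}\|ya\|_{2,\rho}^2.\]
\end{lemma}

\begin{proof}
Each $\alpha_g(p)$ is a minimal projection of a unital copy of $M_r$, so it has trace $1/r$, whether or not $\rho$ is invariant. This gives $\rho(y^2)=1$ and $\rho(|\alpha_g(y^2)-y^2|)\leq|gF\triangle F|/|F|$. The second assertion then follows from \eqref{EqPS}. The projection $P=\bigvee_{g\in F}\alpha_g(p)$ in $\pi_\rho(D)''$ satisfies $Py=y$ and $\rho(P)\leq|F|/r$. The third assertion is the Cauchy--Schwarz inequality for $\rho(P\cdot ya)$.
\end{proof}

We also need to recognize elements which are close to one half of a Pauli pair. The action plays no role here. This is a simple instance of the local-to-global phenomenon of \cite{CETWW}, for which convexity suffices.

\begin{lemma}\label{LemPauli}
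Let $\eps>0$, and let $c\in\cM$ be a self-adjoint contraction such that $|\rho(c)|\leq\eps$ and $\rho(1-|c|)\leq\eps$ for all $\rho\in T(\cM)$. Then there is a Pauli pair $(v,w)$ in $\cM$ with $\|c-v\|_{2,\cM}^2\leq8\eps$.
\end{lemma}

\begin{proof}
Fix a Pauli pair $(v_0,w_0)$ in $\cM$. Given $\rho\in T(\cM)$, we work in $\pi_\rho(\cM)''$ with its center-valued trace $\ctr$. Let $q$ be the spectral projection of $c$ for $[0,1]$, and let $q_0=(1+v_0)/2$. We have $\ctr(q_0)=1/2$. Since $|c-(2q-1)|=1-|c|$, the hypotheses give $\|\ctr(q)-1/2\|\leq\eps$. By the comparison theorem there is a unitary $u$ such that $uq_0u^*\leq q$ on one central summand and $uq_0u^*\geq q$ on its complement. Then $\rho(|q-uq_0u^*|)\leq\eps$, whence $\rho(|c-uv_0u^*|)\leq3\eps$ and $\rho(cuv_0u^*)\geq1-3\eps$. Applying Kaplansky's theorem to a logarithm of $u$, we get a unitary $u\in\cM$ with
\[\rho(cuv_0u^*)>1-4\eps.\]

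The functions $\rho\mapsto\rho(cuv_0u^*)$, for unitaries $u\in\cM$, are real, continuous, and affine on $T(\cM)$. Some convex combination of them exceeds $1-4\eps$ everywhere. Otherwise the Hahn--Banach theorem would give a probability measure on $T(\cM)$ for which they all have integral at most $1-4\eps$, and its barycenter would contradict the preceding paragraph. Taking rational coefficients, we obtain unitaries $u_1,\dots,u_m\in\cM$ such that
\[\frac1m\sum_{i=1}^m\rho(cu_iv_0u_i^*)>1-4\eps\quad\text{for all }\rho\in T(\cM).\]
Let $p_1,\dots,p_m$ be the diagonal matrix units of a unital copy of $M_m$ in $\cM$ which commutes with $c$, $v_0$, and all $u_i$. Put $u=\sum_ip_iu_i$ and $(v,w)=(uv_0u^*,uw_0u^*)$. By \eqref{EqSplit}, the average above equals $\rho(cv)$. Thus $\|c-v\|_{2,\rho}^2\leq2-2\rho(cv)\leq8\eps$ for every $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropSym}]
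Let $E\subset G$ be finite and $0<\eps<1/2$. Choose $F$ with $|gF\triangle F|<\eps^4|F|$ for $g\in E$, and then $r$ with $|F|/r<\eps^4$. Let $D$ be generated by the translates of a unital copy of $M_r$ in $\cM$, and let $y\in D$ be as in Lemma \ref{LemRoot}. Taking $a=1$ there, we get $\sup_{\rho\in T(D)}|\rho(y)|<\eps^2$.

This supremum bounds the norm distance from $y$ to the real span of $\{x^*x-xx^*\mid x\in D\}$, see \cite{CP}. Indeed, a hermitian functional of norm one which vanishes on this span is tracial, and so are the two parts of its Jordan decomposition. Thus the Hahn--Banach theorem gives a self-adjoint $z\in D$ in this span with $\|y-z\|<\eps^2$. For all $\rho\in T(D)$ and $g\in E$ we then have
\[\rho(z)=0,\qquad\|z\|_{2,\rho}\geq1/2,\qquad\|\alpha_g(z)-z\|_{2,\rho}\leq3\eps^2.\]

Take $\theta_1,\dots,\theta_N$ and $C$ as in Proposition \ref{PropBasic}, and set
\[X=N^{-1/2}\sum_{j=1}^N\theta_j(z),\qquad c=h(X/\eps).\]
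Let $\rho$ be an extremal trace of $C$. Since $\rho\circ\theta_j$ and $\rho\circ\theta_j\circ\alpha_g$ are traces of $D$, the elements $\theta_j(\alpha_g(z)-z)$ have mean zero. By Proposition \ref{PropBasic} (iii) they are orthogonal in $L^2(\rho)$. Hence $\|\alpha_g(X)-X\|_{2,\rho}\leq3\eps^2$, and \eqref{EqLip} gives
\begin{equation}\label{EqInv}
\|\alpha_g(c)-c\|_{2,\rho}\leq3\eps\quad\text{for }g\in E.
\end{equation}

The $\theta_j(z)$ are commuting independent random variables of mean zero, bounded by $\|z\|$, and $X$ has variance at least $1/4$. Let $\gamma$ be a centered Gaussian variable with the same variance. By the Berry--Esseen theorem \cite[XVI.5]{Fel}, the distribution functions of $X$ and $\gamma$ differ by at most a universal constant times $\|z\|/\sqrt N$. The expectation of $h(\gamma/\eps)$ is $0$. That of $1-|h(\gamma/\eps)|$ is at most $4\eps/5$, because the density of $\gamma$ is at most $4/5$. Both $h$ and $1-|h|$ have total variation $2$. So we can choose $N$, independently of $\rho$, such that
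\begin{equation}\label{EqSign}
|\rho(c)|\leq\eps,\qquad\rho(1-|c|)\leq\eps.
\end{equation}

By the Krein--Milman theorem, \eqref{EqInv} and \eqref{EqSign} hold for all traces of $C$, and hence for all traces of $\cM$. Lemma \ref{LemPauli} now gives a Pauli pair $(v,w)$ with $\|\alpha_g(v)-v\|_{2,\cM}\leq3\eps+2\sqrt{8\eps}$ for $g\in E$. We conclude by Proposition \ref{PropBasic} (i).
\end{proof}

\section{$G$-invariant matrix algebras}\label{SecMat}

We now make both halves of a Pauli pair invariant. The resulting statement is contained in \cite[Theorem B]{Gar}, where it is proved by the methods described in the introduction.

\begin{theorem}\label{ThmMatrix}
For every $k\in\N$, $\cM^\alpha$ contains a unital copy of $M_k$.
\end{theorem}

The first step is to find an almost invariant vector which anticommutes with an invariant symmetry. We apply Lemma \ref{LemRoot} to a projection which this symmetry moves almost entirely off its translates.

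\begin{lemma}\label{LemOdd}
For a finite set $E\subset G$ and $\eps>0$, there are a separable unital invariant \Css{} $D\subset\cM$, a symmetry $v\in D^\alpha$, and a self-adjoint $z\in D$ such that
\[vz=-zv,\qquad|\rho(z^2)-1|\leq\eps,\qquad\|\alpha_g(z)-z\|_{2,\rho}\leq2\eps\]
for all $\rho\in T(D)$ and $g\in E$.
\end{lemma}

\begin{proof}
Choose $F$ with $|gF\triangle F|<\eps^2|F|$ for $g\in E$, and then $n=2^m$ with $|F|/n<\eps^2$. By Propositions \ref{PropSym} and \ref{PropBasic} (ii), there are mutually commuting separable unital invariant subalgebras $D_1,\dots,D_{n+m}$ of $\cM$ and Pauli pairs $(v_i,w_i)$ in $D_i$ with each $v_i$ fixed by $\alpha$. Let $D$ be generated by all $D_i$.

The last $m$ pairs generate a unital copy of $M_n$ which commutes with $D_1,\dots,D_n$. The joint spectral projections $q_1,\dots,q_n$ of $v_{n+1},\dots,v_{n+m}$ are minimal in this copy and fixed by $\alpha$. The first $n$ pairs generate a unital copy of $M_r$, where $r=2^n$. Define
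\[v=\sum_{i=1}^nq_iv_i,\qquad p=\prod_{i=1}^n\frac{1+w_i}{2}.\]
Then $v$ is a fixed symmetry and $p$ is a minimal projection of $M_r$. Let $y$ be given by Lemma \ref{LemRoot}. It lies in the algebra generated by $D_1,\dots,D_n$, so it commutes with the copy of $M_n$.

Conjugation by $v_i$ changes the sign of $w_i$ alone, so the projections $v_ipv_i$, $1\leq i\leq n$, are mutually orthogonal. As the $v_i$ are fixed, $\sum_{i=1}^nv_i\alpha_g(p)v_i\leq1$ for every $g\in G$. Therefore $\sum_{i=1}^nv_iy^2v_i\leq r$. For $\rho\in T(D)$, \eqref{EqSplit} gives
\[\|y\cdot vyv\|_{2,\rho}^2=\rho(y^2vy^2v)=\frac1n\sum_{i=1}^n\rho(y^2v_iy^2v_i)\leq\frac rn.\]
Lemma \ref{LemRoot}, with $a=vyv$, now shows that $|\rho(yvyv)|^2\leq|F|/n<\eps^2$. Set $z=(y-vyv)/\sqrt2$. Then $z$ anticommutes with $v$, and
\[\rho(z^2)=1-\rho(yvyv),\qquad\|\alpha_g(z)-z\|_{2,\rho}\leq\sqrt2\,\|\alpha_g(y)-y\|_{2,\rho}\leq2\eps\quad(g\in E).\qedhere\]
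\end{proof}

The operator norm of $z$ may be large. Adding anticommuting copies of $z$ turns it into an approximate symmetry, without increasing its error of invariance.

\begin{proof}[Proof of Theorem \ref{ThmMatrix}]
Given $E$ and $\eps$, take $D$, $v$, $z$ from Lemma \ref{LemOdd}, and let $N>\|z\|^4/\eps^2$. Take $\theta_1,\dots,\theta_N$ and $C$ as in Proposition \ref{PropBasic}, and set
\[V=\theta_1(v)\cdots\theta_N(v),\qquad\Phi(x)=N^{-1/2}\sum_{j=1}^N\theta_1(v)\cdots\theta_{j-1}(v)\theta_j(x)\quad(x\in D).\]
Then $V$ is a fixed symmetry, and $\Phi$ is linear and equivariant. Suppose that $x$ is self-adjoint and anticommutes with $v$. Then the summands of $\Phi(x)$ are self-adjoint, and they anticommute with each other and with $V$. Thus
\begin{equation}\label{EqJW}
V\Phi(x)=-\Phi(x)V,\qquad\Phi(x)^2=\frac1N\sum_{j=1}^N\theta_j(x^2).
\end{equation}
Applied to $x=\alpha_g(z)-z$, this gives $\|\alpha_g(\Phi(z))-\Phi(z)\|_{2,C}\leq2\eps$ for $g\in E$. Now apply it to $x=z$. Under an extremal trace of $C$, the element $\Phi(z)^2$ is an average of $N$ independent variables. Its mean is within $\eps$ of $1$, and its variance is at most $\|z\|^4/N<\eps^2$. Hence $\|\Phi(z)^2-1\|_{2,C}\leq2\eps$.

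Put $W=h(\Phi(z))$, a self-adjoint contraction. Since $h$ is odd, $VW=-WV$. From $|h(t)^2-1|\leq|t^2-1|$ and \eqref{EqLip} we get
\[\|W^2-1\|_{2,\cM}\leq2\eps,\qquad\|\alpha_g(W)-W\|_{2,\cM}\leq2\eps\quad(g\in E).\]
By Proposition \ref{PropBasic} (i), $\cM^\alpha$ contains a Pauli pair. By (ii) it then contains $M_{2^m}$ unitally for every $m$. Finally, $M_k$ embeds into $M_{2^m}$ with a unit of trace at least $1-k/2^m$, and one more application of (i) finishes the proof.
\end{proof}

\begin{corollary}\label{CorLift}
For every $k\in\N$ there is a completely positive contractive order zero map $\varphi:M_k\to(A_\omega)^\alpha$ which induces a unital $*$-homomorphism $M_k\to\cM$.
\end{corollary}

\begin{proof}
The F\o lner averages of a lift of $x\in\cM^\alpha$ are again lifts of $x$, and they are almost fixed in norm. A diagonal argument therefore shows that $(A_\omega)^\alpha\to\cM^\alpha$ is surjective. Contractive order zero maps on $M_k$ lift along surjections, because $C_0((0,1])\otimes M_k$ is projective \cite[Theorem 10.2.1]{Lor}.
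\end{proof}

\section{Invariant small isometries}\label{SecSI}

From now on $A$, $G$, and $\alpha$ are as in Theorem \ref{ThmMain}. We prove the following case of equivariant property (SI). It combines the excision argument of \cite{MS1} with the averaging of \cite{Sat}; as in \cite{Sza2}, outerness is exploited already at the excision stage.

\begin{proposition}\label{PropSI}
Let $e,f\in(A_\omega)^\alpha$ be positive contractions. Assume one of the following.
\begin{itemize}
\item[{\rm(a)}] $T(A)\neq\emptyset$, $e\in I_\omega$, and the image of $f$ in $\cM$ is a minimal projection of a unital copy of some $M_k$.
\item[{\rm(b)}] $T(A)=\emptyset$ and $e=f=1$.
\end{itemize}
Then there are $s_1,s_2\in(A_\omega)^\alpha$ with $s_\mu^*s_\nu=\delta_{\mu,\nu}e$ and $fs_\mu=s_\mu$ for $\mu,\nu\in\{1,2\}$.
\end{proposition}

We use four classical facts. Fix a pure state $\lambda$ of $A$, with GNS triple $(\pi,H,\xi)$. Since $A$ is unital, simple, and infinite dimensional, $\pi(A)$ contains no nonzero compact operator.
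\begin{itemize}
\item \emph{Glimm's lemma} \cite[Lemma II.5.2]{Dav}. Every unital completely positive map $A\to M_m$ is a pointwise limit of maps $U^*\pi(\cdot)U$ with isometries $U:\mathbb{C}^m\to H$.
\item \emph{Excision} \cite[Proposition 2.2]{AAP}. There is a net of positive norm one elements $x\in A$ along which $\|x(a-\lambda(a))x\|\to0$ for all $a\in A$.
\item \emph{Kishimoto's lemma} \cite[Lemma 1.1]{Kis}. If $\beta$ is an outer automorphism of $A$ and $a\in A$, then every nonzero hereditary subalgebra contains positive norm one elements $x$ with $\|xa\beta(x)\|$ arbitrarily small.
\item \emph{Strict comparison} \cite[Corollary 4.6 and Section 5]{Ror}. Let $a$ and $b\neq0$ be positive matrices over $A$ with $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, where $d_\tau(a)=\lim_n(\tau\otimes\mathrm{Tr})(a^{1/n})$. Then for each $\eta>0$ there is $x$ with $x^*bx=(a-\eta)_+$. This includes the case $T(A)=\emptyset$, in which $A$ is purely infinite.
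\end{itemize}

\begin{lemma}\label{LemComparison}
Let $e,f$ be as in Proposition \ref{PropSI}, and let $b\in A$ be positive of norm one. Then there are $t_1,t_2\in A^\omega$ with $t_\mu^*t_\nu=\delta_{\mu,\nu}e$ and $bt_\mu=ft_\mu=t_\mu$.
\end{lemma}

\begin{proof}
Represent $e$ and $f$ by sequences of positive contractions $e_n$ and $f_n$, with $f_n=1$ in case (b). For $0<\eta<1$, put $\ell(t)=(t-1+\eta)_+$ and $a_n=b^{1/2}f_nb^{1/2}$.

In case (a), $\ell(bf)$ equals $\ell(b)f$ modulo $I_\omega$. Applying \eqref{EqSplit} to limits of traces along $\omega$, and using simplicity, we get
\[\lim_{n\to\omega}\min_{\tau\in T(A)}\tau(\ell(a_n))\geq\frac1k\min_{\tau\in T(A)}\tau(\ell(b))>0.\]
On the other hand $d_\tau((e_n-\eta)_+)\leq\tau(e_n)/\eta$, which tends to $0$ along $\omega$ uniformly in $\tau$. In case (b), $\ell(a_n)=\ell(b)\neq0$.

In both cases, for all $n$ in a set belonging to $\omega$, strict comparison gives a row $x_n\in M_{1,2}(A)$ with $x_n^*\ell(a_n)x_n=(e_n-2\eta)_+\otimes1_2$. The two entries $t_{1,n},t_{2,n}$ of $\ell(a_n)^{1/2}x_n$ are contractions such that
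\[t_{\mu,n}^*t_{\nu,n}=\delta_{\mu,\nu}(e_n-2\eta)_+,\qquad\|(1-a_n)t_{\mu,n}\|\leq\eta.\]
A diagonal argument gives $t_1,t_2\in A^\omega$ with $t_\mu^*t_\nu=\delta_{\mu,\nu}e$ and $(1-bf)t_\mu=0$. The positive elements $1-b$ and $1-f$ are dominated by $1-bf$, so they also annihilate $t_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropSI}]
Let $K$ be the normal subgroup of those $g\in G$ for which $\alpha_g$ is inner. We first find $r_1,r_2\in A^\omega$ such that
\begin{equation}\label{EqR}
r_\mu^*ar_\nu=\delta_{\mu,\nu}ae,\qquad r_\mu^*\alpha_g(r_\nu)=0,\qquad fr_\mu=r_\mu\qquad(a\in A,\ g\in G\setminus K).
\end{equation}
By a diagonal argument, it suffices to achieve this up to $\eps\in(0,1)$, for $a$ in a finite set $A_0\ni1$ and $g$ in a finite set $E\subset G\setminus K$. Such approximate solutions have norm at most $2$.

By nuclearity there are unital completely positive maps $\sigma:A\to M_n$ and $\psi:M_n\to A$ with $\|\psi(\sigma(a))-a\|<\eps/2$ for $a\in A_0$. Factoring the positive matrix $[\psi(e_{i,j})]$ gives $\psi(e_{i,j})=\sum_lc_{l,i}^*c_{l,j}$. In other words, $\psi(x)=c^*(1_n\otimes x)c$ for a column $c=(c_i)_{i=1}^m$ over $A$, where $m=n^2$. Apply Glimm's lemma to $1_n\otimes\sigma$, and approximate the columns of the isometry by vectors $\pi(d_i)\xi$. We obtain $d_1,\dots,d_m\in A$ with
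\[\Bigl\|a-\sum_{i,j}\lambda(d_i^*ad_j)c_i^*c_j\Bigr\|<\eps/2\quad\text{for }a\in A_0.\]

Choose $\eta>0$ with $\eta(\sum_i\|c_i\|)^2<\eps/2$. We claim that there is a positive norm one $b\in A$ such that, for all $i,j$, $a\in A_0$, and $g\in E$,
\begin{equation}\label{EqB}
\|b\,(d_i^*ad_j-\lambda(d_i^*ad_j))\,b\|<\eta,\qquad\|b\,d_i^*\alpha_g(d_j)\,\alpha_g(b)\|<\eta.
\end{equation}
Suppose that a positive norm one element $x$ satisfies some of these inequalities. Every positive contraction $b$ in the nonzero hereditary subalgebra generated by $(x-1+\delta)_+$ has $\|xb-b\|\leq\delta$. For small $\delta$, all such $b$ therefore satisfy the same inequalities. So we can obtain the first family by excision, and then add the members of the second family one at a time by Kishimoto's lemma.

Take $t_1,t_2$ from Lemma \ref{LemComparison} for this $b$, and set
\[r_\mu=\sum_{i=1}^md_it_\mu c_i.\]
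Since $f$ commutes with $A$, we have $fr_\mu=r_\mu$. Substitute $t_\mu=bt_\mu$ and use \eqref{EqB}. This shows that $\|r_\mu^*\alpha_g(r_\nu)\|<\eps/2$ for $g\in E$. It also shows that, for $a\in A_0$, the element $r_\mu^*ar_\nu$ is within $\eps/2$ of
\[\sum_{i,j}\lambda(d_i^*ad_j)c_i^*t_\mu^*t_\nu c_j=\delta_{\mu,\nu}\,e\sum_{i,j}\lambda(d_i^*ad_j)c_i^*c_j,\]
and hence within $\eps$ of $\delta_{\mu,\nu}ae$. This proves that \eqref{EqR} has a solution.

For $a\in A$, the first relation of \eqref{EqR} gives
\[(ar_\mu-r_\mu a)^*(ar_\mu-r_\mu a)=a^*ae-a^*ea-a^*ae+a^*ea=0,\]
so $r_\mu\in A_\omega$. Inner automorphisms act trivially on $A_\omega$, so the action on $A_\omega$ factors through the amenable group $G/K$. As $e$ is fixed, \eqref{EqR} yields $\alpha_g(r_\mu)^*\alpha_{g'}(r_\nu)=\delta_{g,g'}\delta_{\mu,\nu}e$ for $g,g'\in G/K$. For a nonempty finite set $F\subset G/K$, put $s_\mu=|F|^{-1/2}\sum_{g\in F}\alpha_g(r_\mu)$. Then
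\[s_\mu^*s_\nu=\delta_{\mu,\nu}e,\qquad fs_\mu=s_\mu,\qquad\|\alpha_g(s_\mu)-s_\mu\|^2\leq|gF\triangle F|/|F|.\]
We let $F$ run through a F\o lner sequence and apply a diagonal argument.
\end{proof}

\section{Absorption of $\Js$ by the crossed product}

It remains to combine Corollary \ref{CorLift} and Proposition \ref{PropSI}, in the manner of \cite{MS1} and \cite{MS2}. For coprime $p,q$, let $I_{p,q}$ be the algebra of continuous functions $[0,1]\to M_p\otimes M_q$ with values in $M_p\otimes1$ at $0$ and in $1\otimes M_q$ at $1$. The algebra $\Js$ is the closure of an increasing union of unital subalgebras of this form \cite{JS}. By \cite[Proposition 5.1]{RW}, $I_{k,k+1}$ maps unitally into a unital \Cs{} $B$ whenever there are a completely positive contractive order zero map $\varphi:M_k\to B$ and $s\in B$ with
\begin{equation}\label{EqDrop}
s^*s=1-\varphi(1),\qquad\varphi(e_{1,1})s=s.
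\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We solve \eqref{EqDrop} in $B=(A_\omega)^\alpha$ for each $k\geq2$. If $T(A)\neq\emptyset$, take $\varphi$ from Corollary \ref{CorLift}, apply Proposition \ref{PropSI} to $e=1-\varphi(1)$ and $f=\varphi(e_{1,1})$, and let $s=s_1$. If $T(A)=\emptyset$, Proposition \ref{PropSI} gives isometries $s_1,s_2\in B$ with orthogonal ranges. The isometries $u_i=s_2^{i-1}s_1$ also have orthogonal ranges, and we take $\varphi(e_{i,j})=u_iu_j^*$ and $s=u_1(1-\varphi(1))$.

Thus every $I_{k,k+1}$ maps unitally into $(A_\omega)^\alpha$. So does every $I_{p,q}$ with $p,q$ coprime, since it embeds unitally into $I_{k,k+1}$ when $p$ divides $k$ and $q$ divides $k+1$. A diagonal argument now gives a unital $*$-homomorphism $\Js\to(A_\omega)^\alpha$, which is injective because $\Js$ is simple.

An element of $(A_\omega)^\alpha$ commutes with $A$ and with the canonical unitaries of the crossed product. Hence $(A_\omega)^\alpha$ is a unital subalgebra of $(A\rtimes_\alpha G)_\omega$. A unital separable \Cs{} absorbs $\Js$ exactly when its central sequence algebra contains $\Js$ unitally, see \cite[Theorem 7.2.2]{Ror0} and \cite[Theorem 2.2]{TW}. Therefore $(A\rtimes_\alpha G)\otimes\Js\cong A\rtimes_\alpha G$.
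\end{proof}

\end{document}
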